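\documentclass{amsart}
\usepackage{amssymb}
\usepackage{mathrsfs}
\usepackage{hyperref}

\newcommand{\C}{\mathbb{C}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\NA}{\mathscr{B}}
\newcommand{\FK}[1]{\mathcal{FK}_{#1}}
\newcommand{\SG}[1]{\mathbb{S}_{#1}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cI}{\mathcal{I}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cQ}{\mathcal{Q}}
\newcommand{\cV}{\mathcal{V}}
\newcommand{\cY}{\mathcal{Y}}
\newcommand{\cZ}{\mathcal{Z}}
\newcommand{\ot}{\otimes}
\newcommand{\id}{\mathrm{id}}
\newcommand{\ev}{\mathrm{ev}}
\newcommand{\coev}{\mathrm{coev}}
\newcommand{\even}{\mathrm{even}}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\Tor}{Tor}
\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\ptr}{ptr}
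\DeclareMathOperator{\sgn}{sgn}
\DeclareMathOperator{\FPdim}{FPdim}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{pro}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}

\title[Yoneda algebras of doubles of Nichols algebras]{Doubles of finite-dimensional Nichols algebras have finitely generated Yoneda algebras}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $H$ be the bosonization of a finite-dimensional complex Nichols algebra over a finite group. We prove that the Yoneda algebra of the Drinfeld double of $H$ is generated in degrees zero and one, and that it satisfies a polynomial identity. It follows that the cohomology ring of the double has a Noetherian spectrum of finite dimension and a nilpotent nilradical. These finiteness properties are predicted by the Etingof--Ostrik conjecture. We reduce the conjecture for $H$ to a statement about simple modules, but do not prove it. No classification of Nichols algebras is used, and the polynomial identity holds in every braided finite tensor category.
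\end{abstract}

\maketitle

\section{Introduction}

Except in Section~\ref{sec:PI}, we work over $\C$.
Andruskiewitsch, Angiono, Heckenberger, Lentner, Reiher and Vendramin \cite{AAHLRV} recently showed that the Nichols algebras of transpositions in $\SG n$ are infinite-dimensional for $n\geq6$. Together with \cite{AHV}, this leaves few finite-dimensional Nichols algebras over symmetric and solvable groups. Much less is known about the homological algebra of those that remain. In this paper we prove a finiteness theorem that applies to all finite-dimensional Nichols algebras over finite groups at once.

\subsection{Pointed Hopf algebras}
A finite-dimensional Hopf algebra $H$ has \emph{finitely generated cohomology} if $\Ext^*_H(\C,\C)$ is a finitely generated algebra and $\Ext^*_H(\C,M)$ is a finitely generated module over it for every finite-dimensional $M$. Etingof and Ostrik \cite{EO} conjectured that this always holds.

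For pointed Hopf algebras over abelian groups the conjecture is treated in \cite{GK,MPSW,AAPW}, by means of PBW bases and the classification of root systems. These tools are not available for simple Yetter--Drinfeld modules over non-abelian groups, where the known results concern single examples. \c{S}tefan and Vay \cite{SV} computed the cohomology ring of the Fomin--Kirillov algebra $\FK3$, and Chang \cite{Chang} computed the dimensions of the invariant part of the cohomology of a Nichols algebra of dimension $576$.

It is enough to prove the conjecture for the Drinfeld double $D=D(H)$, see \cite{NP}. Let $L$ be the direct sum of representatives of the simple $D$-modules. The \emph{Yoneda algebra} of $D$ is
\[
R=\bigoplus_{i\geq0}R^i=\Ext^*_D(L,L).
\]
The commutative ring $A=\Ext_D^{\even}(\C,\C)$ is a corner of $R^{\even}$, and the tensor product maps it into the center of $R$. The conjecture for $D$ says that $A$ is finitely generated and that $R$ is a finite $A$-module. In particular, it predicts that $R$ is a finitely generated algebra with a polynomial identity. We prove both predictions.

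\begin{thm}\label{thm:main}
Let $G$ be a finite group and let $V$ be a Yetter--Drinfeld module over $\C G$ with $\dim\NA(V)<\infty$. Let $H$ be $\NA(V)\#\C G$ or a cocycle deformation of it. Then the Yoneda algebra $R$ of $D(H)$ is generated by $R^0$ and $R^1$, and it satisfies a polynomial identity.
\end{thm}

The theorem covers every finite-dimensional pointed Hopf algebra whose group of grouplikes is abelian \cite{AG} or whose dimension is odd \cite{AHV}. For the principal block of a small quantum group at a root of unity of large order, generation in degree one follows from the Koszulity theorem of \cite{AJS}. Here there is no restriction on the group or on the roots of unity.

Write $A^+$ for the ideal of elements of positive degree in $A$.

\begin{cor}\label{cor:main}
Keep the assumptions of Theorem~\ref{thm:main}.
\begin{enumerate}
\item Every ideal $I$ of $A$ contains a finitely generated ideal which contains a power of $\sqrt I$. The space $\Spec A$ is Noetherian of finite dimension, and the nilradical of $A$ is nilpotent.
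\item The ring of even classes in $\Ext^*_{\NA(V)}(\C,\C)$ that are $G$-invariant and of trivial $G$-degree is a quotient of $A$. Hence it has the same properties.
\item $D(H)$ has finitely generated cohomology if and only if every simple $R$-module annihilated by $A^+$ is annihilated by $R^1$. In that case $H$ has finitely generated cohomology too.
\end{enumerate}
\end{cor}

This falls short of the Etingof--Ostrik conjecture for $H$. A commutative corner of a finitely generated algebra with a polynomial identity need not be finitely generated, and we have not been able to verify the condition in (3).

The second half of Theorem~\ref{thm:main} is a special case of a general fact.

\begin{thm}\label{thm:PI}
Let $X$ be an object of a braided finite tensor category over an algebraically closed field of any characteristic. Then $\Ext^*(X,X)$ satisfies a polynomial identity. In particular, so does the Yoneda algebra of the double of any finite-dimensional Hopf algebra.
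\end{thm}

\subsection{Scheme of the proof of Theorem~\ref{thm:main}}
The argument has four steps.
\begin{enumerate}
\item[(i)] For large $n$, the space $\End(X^{\ot n})$ has dimension less than $n!$. So there is a linear relation among braids with distinct permutations. We attach cohomology classes to the strands and close all strands but one, and obtain a polynomial identity. The count is that of Regev \cite{Regev}, and it was used in braided categories by Etingof and Penneys \cite{EP}. The closure imitates the trace identities of Razmyslov and Procesi.

\item[(ii)] Kapranov and Schechtman \cite{KS} identified graded braided bialgebras with factorizable perverse sheaves. We apply their theorem to square-zero extensions of $\NA(V)$. This turns Yetter--Drinfeld modules into perverse sheaves, as in the work of Bezrukavnikov, Finkelberg and Schechtman on small quantum groups \cite{BFS}.

\item[(iii)] Since $G$ is finite, these sheaves carry weights. We deduce that the homology of the radical of a Verma module embeds into the homology of a semisimple quotient. This kind of argument goes back to \cite{BB,BGS}.

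\item[(iv)] A highest weight argument in the style of Cline, Parshall and Scott \cite{CPS} then shows that $R$ is generated in degree one.
\end{enumerate}

\subsection{Fomin--Kirillov algebras}
For $n\in\{3,4,5\}$, the algebra $\FK n$ is a finite-dimensional Nichols algebra over $\SG n$, so Theorem~\ref{thm:main} applies to its double. Steps (ii) and (iii) do not need finite dimension. They give the following statement, which includes the Nichols quotients of $\FK n$ for $n\geq6$.

\begin{thm}\label{thm:general}
Let $V$ be any finite-dimensional Yetter--Drinfeld module over a finite group, and let $B=\NA(V)$. The homogeneous classes in $\Ext^i_B(\C,\C)$ are sums of Yoneda products
\[
\C=L_0\longrightarrow L_1[1]\longrightarrow\cdots\longrightarrow L_i[i]\longrightarrow\C[i].
\]
Here the $L_j$ are simple graded Yetter--Drinfeld modules over $B$, the first $i$ arrows are extensions of Yetter--Drinfeld modules, and the last arrow is a map of $B$-modules.
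\end{thm}

\section{A polynomial identity}\label{sec:PI}

Let $\cC$ be a braided finite tensor category, with braiding $c$. Let $\cC'$ be the category with the same objects and with morphism spaces $\bigoplus_i\Ext^{2i}_{\cC}(X,Y)$. The bounded derived category of $\cC$ is rigid and braided, and even shifts of the unit braid trivially with every object. Hence $\cC'$ is a rigid braided category containing $\cC$, with the same braiding, evaluations and coevaluations.

Fix an object $X$ and put $E=\End_{\cC'}(X)$. For $g\in\End_{\cC'}(Y\ot X)$ define
\[
\ptr(g)=\big(\id_Y\ot(\ev_X\circ c_{X,X^*})\big)(g\ot\id_{X^*})(\id_Y\ot\coev_X)\in\End_{\cC'}(Y).
\]
The hexagon axiom and naturality give $c_{X,X\ot X^*}(\id\ot\coev_X)=\coev_X\ot\id$. Therefore
\begin{equation}\label{eq:curl}
\ptr(c_{X,X})=(\id\ot\ev_X)(\coev_X\ot\id)=\id_X.
\end{equation}
Let $\tau\colon\End_{\cC'}(X^{\ot n})\to E$ be the linear map obtained by applying $\ptr$ exactly $n-1$ times. It closes all strands except the first. We denote a braid and the endomorphism of $X^{\ot n}$ that it induces by the same letter.

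For a permutation $\sigma\in\SG n$, let $w_\sigma$ be the word $f_1f_{\sigma^{-1}(1)}f_{\sigma^{-2}(1)}\cdots$ which runs once through the cycle of $1$.

\begin{lem}\label{lem:closure}
Let $\beta$ be a braid on $n$ strands with permutation $\sigma$, and let $f_1,\dots,f_n\in E$. Then there is a central element $z\in E$ such that
\[
\tau\big((f_1\ot\cdots\ot f_n)\beta\big)=z\,w_\sigma(f_1,\dots,f_n).
\]
If $\beta=\gamma:=c_1c_2\cdots c_{n-1}$, then $z=1$.
\end{lem}

\begin{proof}
The left-hand side is built from the $f_i$, braidings, evaluations and coevaluations. Its diagram has one open component, which corresponds to the cycle of $1$, and possibly some closed components. Braidings are natural in $\cC'$, and evaluations and coevaluations are dinatural. So the $f_i$ on the open component can be moved along it to its end, where they compose to $w_\sigma$.

Let $z$ be the value of the remaining diagram. Its open component no longer carries any $f_i$, so we may label it by an arbitrary object $Y$. By the same naturality, this gives an endomorphism of $Y$ which is natural in $Y\in\cC'$. Taking $Y=X$, we see that $z$ is central in $E$.

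For $\beta=\gamma$ there are no closed components, and $z=\tau(\gamma)=1$ by \eqref{eq:curl}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:PI}]
The length of $X^{\ot n}$ is at most $(\FPdim X)^n$. Hence
\[
\dim\End_{\cC}(X^{\ot n})\leq(\FPdim X)^{2n}<n!
\]
for large $n$. Fix such an $n$, and choose one braid above each permutation. These braids are linearly dependent in $\End_\cC(X^{\ot n})$. After multiplying a relation by a suitable braid and a scalar, we obtain
\[
\gamma=\sum_ja_j\beta_j,
\]
where no $\beta_j$ has the same permutation as $\gamma$.

Let $w_0$ be the word of $\gamma$, and let $w_1,\dots,w_s$ be the distinct words of the $\beta_j$. The word $w_0$ has length $n$, and a word of length $n$ determines its permutation. Thus $w_0$ differs from $w_1,\dots,w_s$. By Lemma~\ref{lem:closure}, for all $f_1,\dots,f_n\in E$ the element $w_0(f)$ is a linear combination of $w_1(f),\dots,w_s(f)$ with coefficients in the center of $E$.

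Now consider the Capelli-type polynomial
\[
\sum_{\pi}\sgn(\pi)\,w_{\pi(0)}\,y_1\,w_{\pi(1)}\,y_2\cdots y_s\,w_{\pi(s)},
\]
where $\pi$ runs over the permutations of $\{0,\dots,s\}$. Its monomials are pairwise distinct, so it is a nonzero element of the free algebra on the $f_i$ and $y_j$. It is alternating in the $w_j$ and linear over the center in each of them. Hence it vanishes on $E$.

Thus the even part of $\Ext^*(X,X)$ satisfies a polynomial identity. By a theorem of Bergen and Cohen \cite{BC}, an algebra graded by a finite group satisfies a polynomial identity if its identity component does. This proves the first claim. The second follows because the modules over a Drinfeld double form a braided finite tensor category.
\end{proof}

\section{The quantum line: a toy example}

Let $G$ be cyclic of order $N\geq3$, and let $V=\C x$ have as braiding a primitive $N$-th root of unity $q$. Then $B=\NA(V)=\C[x]/(x^N)$ and
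\[
\Ext_B^*(\C,\C)=\Lambda(\xi)\ot\C[y],\qquad\deg\xi=1,\quad\deg y=2.
\]
The class $y$ is not a product of classes of degree one in this ring.

View $B$ as a Yetter--Drinfeld module over itself, with the regular action and the coadjoint coaction. This is the Verma module with lowest component $\C$. Its augmentation ideal $L'$ has lowest component $V$. The coaction sends $x^j$ to an element in which $x\ot x^{j-1}$ has a nonzero coefficient for $1<j<N$. So $L'$ is simple, of dimension $N-1$. Since $V^{\ot N}$ is trivial, there are exact sequences of Yetter--Drinfeld modules
\[
0\to L'\to B\to\C\to0,\qquad0\to\C\to B\ot V\to L'\to0.
\]
Splicing them and forgetting the coaction gives
\[
0\to\C\to B\xrightarrow{\ x\ }B\to\C\to0,
\]
which represents $y$. So $y$ is a product of two classes of degree one between simple modules over the double.

Here the radical of each of the two Verma modules is simple. In general the radical is not semisimple, but we shall see that a semisimple quotient of it sees all of its homology.

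\section{The proof of Theorem~\ref{thm:main}}

Let $K$ be $\C G$ or its dual, and let $\cZ$ be the category of finite-dimensional Yetter--Drinfeld modules over $K$. It is semisimple, and the braid groups act on tensor powers of its objects through finite quotients \cite{ERW}. Fix $V\in\cZ$ and put $B=\NA(V)$, with augmentation ideal $B^+$. For now, $B$ may be infinite-dimensional.

Let $\cY$ be the category of $\Z$-graded Yetter--Drinfeld modules over $B$ in $\cZ$ whose grading is bounded below and whose homogeneous components lie in $\cZ$. A \emph{weight} is a simple object $\lambda$ of $\cZ$, placed in a degree $|\lambda|\in\Z$.

We recall the standard highest weight theory, see \cite{HS,Vay}. For each weight $\lambda$ there are objects $\Delta(\lambda)$ and $\nabla(\lambda)$ of $\cY$. The first is a free $B$-module on $\lambda$, the second is a cofree $B$-comodule on $\lambda$, and
\[
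\Hom_\cY(\Delta(\lambda),M)=\Hom(\lambda,M^{\operatorname{co}B}),\qquad
\Hom_\cY(M,\nabla(\lambda))=\Hom(M/B^+M,\lambda).
\]
The image $L(\lambda)$ of the canonical map $\Delta(\lambda)\to\nabla(\lambda)$ is simple with lowest component $\lambda$, and every simple object has this form. We extend $\Delta$, $\nabla$ and $L$ additively to direct sums of weights.

We begin with a criterion for semisimplicity.

\begin{lem}\label{lem:ss}
Let $N\in\cY$. If all simple subquotients of $N$ have the same lowest degree $m$, then $N$ is semisimple.
\end{lem}

\begin{proof}
Every nonzero object of $\cY$ has a simple subquotient with the same lowest degree. So $N$ lives in degrees $\geq m$, and there are canonical maps
\[
\Delta(N_m)\to N\to\nabla(N_m)
\]
which are bijective in degree $m$. The cokernel of the first and the kernel of the second live in degrees $>m$, hence vanish. Thus $N\simeq L(N_m)$.
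\end{proof}

Next we pass to perverse sheaves. The space $\Sym^n\C\simeq\C^n$ of effective divisors of degree $n$ on $\C$ is stratified by multiplicities. Write $0$ for the divisor $n\cdot[0]$. The \emph{small diagonal} is the line of divisors supported at one point.

Let $\cV$ be an abelian $\C$-linear braided category with biexact tensor product. A \emph{factorizable system} consists of $\cV$-valued perverse sheaves $\cF_n$ on $\Sym^n\C$, constructible for this stratification, together with isomorphisms
\[
\cF_{a+b}\simeq\cF_a\boxtimes\cF_b\quad\text{on }\Sym^aU\times\Sym^bU'
\]
for disjoint open discs $U,U'\subset\C$. These are required to be associative and compatible with the braiding. We use the following result.

\begin{thm}[Kapranov--Schechtman {\cite[\S3.3]{KS}}]\label{thm:KS}
The category of connected graded bialgebras $\mathscr A$ in $\cV$ is equivalent to the category of factorizable systems. The system $(\cF_n)$ attached to $\mathscr A$ has the following properties.
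\begin{enumerate}
\item There is a natural isomorphism between the stalk $H^{-i}(\cF_n)_0$ and the component of degree $n$ of $\Tor_i^{\mathscr A}(\mathbf1,\mathbf1)$.
\item If $\mathscr A$ is the Nichols algebra of an object $U$, then $\cF_n$ is the intersection complex of the local system on the open stratum given by the action of the braid group on $U^{\ot n}$, with the appropriate sign twist.
\end{enumerate}
\end{thm}

We take $\cV=\cZ\oplus\cZ\varepsilon$ with $\varepsilon^2=0$. This is the category of graded objects of $\cZ$ truncated above degree one. A connected graded bialgebra in $\cV$ whose $\varepsilon^0$-part is $B$ has the form $B\oplus M\varepsilon$, where $M$ is a positively graded Hopf bimodule over $B$. By \cite{BD}, $M=N\ot B$ for a unique Yetter--Drinfeld module $N$.

Let $(\mathrm{IC}_n)$ be the system of $B$. By Theorem~\ref{thm:KS}, taking the $\varepsilon$-part of the sheaves gives an equivalence $N\mapsto(\cF_n(N))$. Its source is the category of positively graded objects of $\cY$. Its target is the category of systems of $\cZ$-valued perverse sheaves with compatible isomorphisms
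\begin{equation}\label{eq:fact}
\cF_{a+b}(N)\simeq\big(\cF_a(N)\boxtimes\mathrm{IC}_b\big)\oplus\big(\mathrm{IC}_a\boxtimes\cF_b(N)\big)
\end{equation}
on $\Sym^aU\times\Sym^bU'$. We call such systems \emph{module systems}. Both categories are abelian, and kernels and cokernels of module systems are computed termwise. So each functor $\cF_n$ is exact.

The $\varepsilon$-part of the bar complex of $B\oplus M\varepsilon$ is the two-sided bar complex of $M$, shifted by one. As $M$ is a free right $B$-module, we get natural isomorphisms
\begin{equation}\label{eq:stalk}
H^{-i-1}(\cF_n(N))_0\simeq\Tor^B_i(\C,N)_n.
\end{equation}

\begin{lem}\label{lem:lowest}
If $N\neq0$ has lowest degree $m\geq1$, then $\cF_m(N)$ is nonzero and supported on the small diagonal.
\end{lem}

\begin{proof}
Suppose that $\cF_a(N)=0$ for all $a<n$. By \eqref{eq:fact}, $\cF_n(N)$ is supported on the small diagonal, where it is locally constant. By \eqref{eq:stalk}, its stalk at $0$ is zero if $n<m$ and nonzero if $n=m$. The lemma follows by induction on $n$.
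\end{proof}

The next proposition is the main step.

\begin{pro}\label{pro:key}
Let $\lambda$ be a weight, and let $J$ be the kernel of $\Delta(\lambda)\to L(\lambda)$. Then $J$ has a semisimple quotient $N$ in $\cY$ such that
\[
\Tor^B_i(\C,J)\longrightarrow\Tor^B_i(\C,N)
\]
is injective for all $i\geq0$.
\end{pro}

\begin{proof}
After shifting the grading, we may assume that $|\lambda|=1$.

\smallskip\noindent\emph{Step 1. The sheaves of $L(\lambda)$ and $\Delta(\lambda)$.}
The part of $\NA(V\oplus\lambda)$ of degree one in $\lambda$ is $(\operatorname{ad}B)(\lambda)\ot B$, and $(\operatorname{ad}B)(\lambda)\simeq L(\lambda)$, see \cite[Chapter~13]{HS}. So $L(\lambda)$ corresponds to the Nichols algebra of $V\oplus\lambda\varepsilon$ in $\cV$. Let
\[
X_n=\C\times\Sym^{n-1}\C,\qquad p\colon X_n\to\Sym^n\C,\quad(w,x)\mapsto w+x.
\]
The map $p$ is finite. The $\varepsilon$-part of the local system in Theorem~\ref{thm:KS}(2) is $p_*\cL_n$, where $\cL_n$ is a local system with fiber $\lambda\ot V^{\ot(n-1)}$ on the preimage of the open stratum. It has finite monodromy. If $\cI_n$ is its intersection complex on $X_n$, then $\cF_n(L(\lambda))=p_*\cI_n$.

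Let $j$ be the inclusion of the open subset of $X_n$ on which $w$ is not in the support of $x$. It is the complement of a hypersurface. Hence
\[
\cP_n=p_*j_!j^*\cI_n
\]
is perverse, and it maps onto $p_*\cI_n$. The construction is local and commutes with external products. So $(\cP_n)$ is a module system. It corresponds to an object $P\in\cY$ with a surjection onto $L(\lambda)$.

For $n>1$, the only point of $p^{-1}(0)$ lies outside the image of $j$. Thus the stalk of $\cP_n$ at $0$ vanishes. By \eqref{eq:stalk}, $\Tor^B_*(\C,P)$ is $\lambda$, in homological degree $0$. So $P$ is a free $B$-module on its lowest component $\lambda$, and $P\simeq\Delta(\lambda)$. Consequently
\[
\cK_n:=\cF_n(J)=\ker(\cP_n\to p_*\cI_n).
\]

\smallskip\noindent\emph{Step 2. Weights.}
A local system with finite monodromy is a direct summand of the complexification of a polarizable rational variation of Hodge structure of type $(0,0)$. Every morphism between such local systems is a complex linear combination of morphisms of variations. So Saito's theory \cite{Saito} gives $\cP_n$ a weight filtration $W$ which is functorial in $\cL_n$. In particular, it is a filtration by $\cZ$-valued subsheaves.

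The sheaf $p_*\cI_n$ is pure of weight $n$, and $\cK_n=W_{n-1}\cP_n$. Put
\[
\cQ_n=\cK_n/W_{n-2}\cP_n.
\]
This sheaf is pure, hence semisimple. The weight filtration is local in the classical topology. It is compatible with the external product with $\mathrm{IC}_b$, which is pure of weight $b$. Moreover, the isomorphisms \eqref{eq:fact} for $\cP_n$ are induced by isomorphisms of local systems with finite monodromy. Therefore $(\cQ_n)$ is a module system. It corresponds to a quotient $N$ of $J$.

Scaling contracts $\Sym^n\C$ to $0$ and preserves the strata. So the stalk of $p_*\cI_n$ at $0$ equals its hypercohomology. In degree $i$, the stalk has weights $\leq n+i$ and the hypercohomology has weights $\geq n+i$. Thus $H^i(p_*\cI_n)_0$ is pure of weight $n+i$.

We have $\cK_1=0$. For $n>1$ the stalk of $\cP_n$ at $0$ vanishes, so
\[
H^{i+1}(\cK_n)_0\simeq H^i(p_*\cI_n)_0
\]
is pure of weight $n+i$. On the other hand, $H^{i+1}(W_{n-2}\cP_n)_0$ has weights at most $n+i-1$. Its map to $H^{i+1}(\cK_n)_0$ is therefore zero, and
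\[
H^{i+1}(\cK_n)_0\longrightarrow H^{i+1}(\cQ_n)_0
\]
is injective. By \eqref{eq:stalk}, this is the required injectivity.

\smallskip\noindent\emph{Step 3. The module $N$ is semisimple.}
Let $\cQ_n^{(m)}$ be the sum of the simple summands of $\cQ_n$ whose support has codimension $m-1$. The decomposition of a direct sum of intersection complexes by codimension of support is canonical. It commutes with restriction to open subsets. It also commutes with the external product with $\mathrm{IC}_b$, whose summands have full support. So it is a decomposition of module systems, and it corresponds to a decomposition $N=\bigoplus_mN^{(m)}$.

Let $N'$ be a simple subquotient of $N^{(m)}$, with lowest degree $m'$. By Lemma~\ref{lem:lowest}, $\cF_{m'}(N')$ is a nonzero subquotient of $\cQ^{(m)}_{m'}$ whose support has codimension $m'-1$. Hence $m'=m$. By Lemma~\ref{lem:ss}, $N^{(m)}$ is semisimple.
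\end{proof}

Call a class in $\Ext^i$ between simple objects of $\cY$ \emph{linear} if it is a linear combination of Yoneda products of $i$ extensions between simple objects of $\cY$. All classes of degree zero count as linear. Below, $\Ext_B$ is computed in the category of graded $B$-modules in $\cZ$, and weights are regarded as trivial $B$-modules.

\begin{cor}\label{cor:linear}
For all weights $\lambda,\mu$, every class in $\Ext^i_B(L(\lambda),\mu)$ is the composite of a linear class $L(\lambda)\to L(\mu)[i]$ with the projection $L(\mu)\to\mu$.
\end{cor}

\begin{proof}
Since $\cZ$ is semisimple,
\begin{equation}\label{eq:ExtTor}
\Ext^i_B(M,\mu)=\Hom(\Tor_i^B(\C,M),\mu).
\end{equation}
We argue by induction on $i$. The case $i=0$ holds because $L(\lambda)/B^+L(\lambda)=\lambda$.

Let $i\geq1$, and let $J$ and $N$ be as in Proposition~\ref{pro:key}. Consider
\[
\Ext_B^{i-1}(N,\mu)\longrightarrow\Ext_B^{i-1}(J,\mu)\longrightarrow\Ext^i_B(L(\lambda),\mu).
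\]
The first map is surjective by the proposition and \eqref{eq:ExtTor}. The second is surjective because $\Delta(\lambda)$ is free. Their composite is the Yoneda product with the class in $\Ext^1_\cY(L(\lambda),N)$ obtained from $\Delta(\lambda)$ by pushout.

The module $N$ is a direct sum of simple objects. Only the finitely many summands of lowest degree at most $|\mu|$ contribute to $\Ext^{i-1}_B(N,\mu)$. Applying the induction hypothesis to them proves the claim.
\end{proof}

Theorem~\ref{thm:general} is the case $L(\lambda)=\C$ of Corollary~\ref{cor:linear}, followed by a linear form on $\mu$.

\medskip
From now on $\dim B<\infty$, and we only consider finite-dimensional objects of $\cY$. These are the graded modules over the double of $B\#K$. The restriction to $B$-modules is exact and has an exact right adjoint, which sends $\mu$ to $\nabla(\mu)$. Hence
\[
\Ext^*_\cY(M,\nabla(\mu))=\Ext_B^*(M,\mu).
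\]
The linear dual of a Yetter--Drinfeld module over $B\#K$ is a Yetter--Drinfeld module over the dual Hopf algebra, with action and coaction interchanged. The dual Hopf algebra is the bosonization of a Nichols algebra over $K^*$. This duality is exact and contravariant, preserves degrees, and interchanges $\Delta$ and $\nabla$. So we may apply Corollary~\ref{cor:linear} and \eqref{eq:ExtTor} on both sides, and we obtain the following facts. In them, $\iota\colon L(\nu)\to\nabla(\nu)$ and $\pi\colon\Delta(\nu)\to L(\nu)$ are the canonical maps.
\begin{enumerate}
\item[(a)] For $S$ simple, every class in $\Ext^*_\cY(S,\nabla(\nu))$ is $\iota\circ r$ with $r$ linear.
\item[(b)] For $S$ simple, every class in $\Ext^*_\cY(\Delta(\nu),S)$ is $r\circ\pi$ with $r$ linear.
\item[(c)] $\Ext^*_\cY(\Delta(\nu),\nabla(\mu))=\Hom(\nu,\mu)$, concentrated in degree zero. If $|\mu|\leq|\nu|$, the same holds with $L(\nu)$ in place of $\Delta(\nu)$.
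\item[(d)] $\Ext^*_\cY(\Delta(\nu),L(\mu))=0$ if $|\mu|>|\nu|$.
\end{enumerate}

\begin{pro}\label{pro:gen}
Every class in $\Ext^i_\cY(S,S')$, with $S$ and $S'$ simple, is linear.
\end{pro}

\begin{proof}
We work in the bounded derived category of $\cY$. Let $X$ be a complex whose cohomology lives in internal degrees $\geq a$. The component of internal degree $a$ of $\C\ot^{L}_BX$ is $X_a$. By adjunction there is a map
\[
X\longrightarrow\bigoplus_k\nabla\big(H^k(X)_a\big)[-k]
\]
which is bijective on cohomology in internal degree $a$.

Let $a_0$ be the lowest degree of $S'$ and put $X^{a_0}=S'$. Iterating the construction gives triangles
\[
X^{a+1}\longrightarrow X^a\longrightarrow Y^a\longrightarrow X^{a+1}[1],\qquad a\geq a_0.
\]
The cohomology of $X^a$ lives in internal degrees $\geq a$ and in cohomological degrees $\geq0$. The complex $Y^a$ is a finite direct sum of objects $\nabla(\nu)[-k]$ with $|\nu|=a$ and $k\geq0$.

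Fix one summand $\nabla(\nu)[-k]$ of $Y^a$. We claim that there is a map
\[
b\colon L(\nu)[-k]\to X^a
\]
whose composite to $S'$ is linear, and whose composite to $Y^a$ is the map $\iota$ into this summand.

By (d), there are no nonzero maps from shifts of $\Delta(\nu)$ to $X^{a+1}$. So the map $\iota\pi$ into the chosen summand lifts to a map $\Delta(\nu)[-k]\to X^a$. The cone of $X^a\to S'$ is built from shifts of objects $\nabla(\mu)$ with $|\mu|<a$. By (c), maps from shifts of $\Delta(\nu)$ or $L(\nu)$ to $X^a$ are therefore the same as maps to $S'$. By (b), our lift equals $b\pi$, where the composite of $b$ to $S'$ is linear. Finally, by (c), composition with $\pi$ is injective on maps from $L(\nu)[-k]$ to $Y^a$. So the composite of $b$ to $Y^a$ is $\iota$. This proves the claim.

Now let $\xi\colon S[-i]\to X^a$ be any map. By (a), its component in each summand of $Y^a$ is $\iota\circ r$ with $r$ linear. Subtract from $\xi$ the corresponding maps $b\circ r$, one for each summand. The difference has zero image in $Y^a$, so it lifts to $X^{a+1}$. The composite to $S'$ has changed by a linear class.

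Thus, modulo linear classes, every class in $\Ext^i_\cY(S,S')$ lifts to $X^a$ for all $a$. For large $a$, the first $i+1$ terms of a minimal projective resolution of $S$ vanish in internal degrees $\geq a$. As $X^a$ has no cohomology in negative degrees, this gives $\Hom(S[-i],X^a)=0$. The proposition follows.
\end{proof}

We can now finish the proof.

\begin{proof}[Proof of Theorem~\ref{thm:main}]
A cocycle deformation does not change the braided category of Yetter--Drinfeld modules. So we may assume that $H=B\#\C G$. Then $D(H)$ is a finite-dimensional $\Z$-graded algebra. Its simple modules admit gradings, and their extension groups are the direct sums of the graded extension groups over all shifts. By Proposition~\ref{pro:gen}, $R$ is generated by $R^0$ and $R^1$. By Theorem~\ref{thm:PI}, it satisfies a polynomial identity.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:main}]
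We use the following facts on a finitely generated algebra with a polynomial identity over a field, see \cite{Rowen,Braun}. Its semiprime ideals satisfy the ascending chain condition. Its Gelfand--Kirillov dimension is finite. Its Jacobson radical equals its prime radical and is nilpotent.

(1) The algebra $T=R^{\even}$ is generated by $R^0$ and $R^2$, and $A=eTe$, where $e$ is the idempotent of the trivial module. The primes of $A$ correspond to the primes of $T$ not containing $e$. So $\Spec A$ is an open subspace of the Noetherian space $\Spec T$. Its dimension is finite because the Gelfand--Kirillov dimension of $A$ is finite.

Given $I$, there is thus a finitely generated ideal $I_0\subseteq I$ with the same radical. The ring $A/I_0$ is a corner of $T/TI_0T$. Its nilradical is the corresponding corner of the prime radical of $T/TI_0T$, so it is nilpotent. Hence $I_0$ contains a power of $\sqrt I$. Taking $I=0$ gives the claim on the nilradical.

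(2) The ring in question is the sum of the groups $\Ext_B^{\even}(\C,\mu)$, where $\mu$ is the trivial object of $\cZ$ placed in an arbitrary degree. For such $\mu$, the module $L(\mu)$ is trivial. So the restriction map from $A$ is surjective by Corollary~\ref{cor:linear}.

(3) Put $\overline R=R/A^+R$. If $D(H)$ has finitely generated cohomology, then $\overline R$ is finite-dimensional. Its positive part is then nilpotent and annihilates all simple modules.

Conversely, suppose that $R^1$ annihilates all simple $\overline R$-modules. By Theorem~\ref{thm:main}, the positive part of $\overline R$ lies in the Jacobson radical, so it is nilpotent. Since $\overline R$ is finitely generated, it is finite-dimensional. By the graded Nakayama lemma, $R$ is a finite $A$-module. The ring $A$ embeds in the center of $R$, so it is finitely generated by the Artin--Tate lemma. By induction on the length of $M$, each $\Ext^*_{D(H)}(\C,M)$ is a finite $A$-module. The last assertion follows from \cite{NP}.
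\end{proof}

\begin{rem}
Characteristic zero is used only in Proposition~\ref{pro:key} and in the semisimplicity of $\cZ$. Theorem~\ref{thm:PI} shows that, in any characteristic, the criterion in Corollary~\ref{cor:main}(3) applies to every Drinfeld double whose Yoneda algebra is finitely generated, with $R^1$ replaced by the positive part of $R$.
\end{rem}

\end{document}
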